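\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[The exceptional set in the monotonicity trick]{On the dimension of the exceptional set\\ in the symmetric monotonicity trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monotonicity trick solves superlinear subcritical elliptic equations, without the Ambrosetti--Rabinowitz condition, for almost every value of a parameter. For radially symmetric equations on a ball or on $\R^N$, whose nonlinearity satisfies a one-sided bound of the type $sf_s\le\nu f$, we prove that the values left out form a set of Hausdorff dimension at most $1/2$. On the ball this number cannot be lowered: for every $d<1/2$ there is a radially nonincreasing nonlinearity, comparable to a subcritical power, for which there is no nontrivial solution on a Cantor set of parameters of dimension greater than $d$.
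\end{abstract}
\maketitle

\section{Introduction}

When the Palais--Smale sequences of a functional cannot be shown to be bounded, a standard remedy is to insert a parameter $\lambda$ and to use the differentiability almost everywhere of the minimax level. This device is due to {\sc Struwe} \cite{St88}. It became an abstract theorem in the work of {\sc Jeanjean} \cite{J} and {\sc Jeanjean--Toland} \cite{JT}. Later {\sc Squassina} \cite{Sq} extended it to continuous functionals and showed that, if the energy does not increase under polarization, the bounded Palais--Smale sequences can be taken almost symmetric. See also \cite{BIMM} for lower semicontinuous functionals.

All these theorems leave out a set of parameters, about which they say only that it is Lebesgue negligible. An abstract example reported in \cite{J} shows that this set need not be empty. How large it can be is a natural question wherever the method is used. For periodic orbits of Hamiltonian systems it is raised by {\sc Ginzburg} \cite{Gi}; see \cite{GMPR} for the latest example of an exceptional energy level. For the model equation
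\[
-\Delta u=\lambda f(x,u),
\]
with $f$ superlinear and subcritical, {\sc Schechter--Zou} \cite{SZ} obtained a solution for almost every $\lambda$. Existence for every $\lambda$ has been obtained under further structure, such as the eventual monotonicity of $f(x,s)/s$ in {\sc Miyagaki--Souto} \cite{MS}, or a decay condition on the gradient of the potential in {\sc Jeanjean--Tanaka} \cite{JTa}.

This paper determines how large the exceptional set can be for the radially symmetric form of the model equation. There are two halves to the answer.

First, in Theorems~\ref{ball} and \ref{space}, we replace ``measure zero'' by ``\emph{dimension at most $1/2$}'', on the ball and on the whole space. Thus, for instance, every affine copy of the middle-third Cantor set in $(0,\infty)$ contains values of $\lambda$ for which the equation is solvable. On the ball we also get a covering estimate, so that the equation is solvable on an open dense set of parameters. Such a gain cannot come from the monotonicity of the minimax level alone, since a monotone function can have infinite derivative on any prescribed null set. We use instead the order structure of the equation. Each exceptional value carries solutions of nearby problems which have bounded energy and arbitrarily large norm. We show that these solutions are \emph{ordered} according to the parameter, and that exceptional values at distance $\delta$ force them to be $\sqrt\delta$ \emph{apart} on a logarithmic scale. An a priori bound then limits their number.

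Second, in Theorem~\ref{sharp}, we show that $1/2$ is \emph{optimal}. In particular the exceptional set can be uncountable, even if the polarization inequality of \cite{Sq} holds and $f$ lies between two multiples of one subcritical power. I am not aware of an earlier dimension bound for this problem, or of an earlier uncountable example.

Some of the ingredients are classical. The test with the first eigenfunction goes back to \cite{BT}, and we minimize on order intervals as in \cite{Stb}. The exponent $1/2$ is the one in the Morse--Sard theorem for $C^{1,1}$ functions of one variable, cf.\ \cite{BN}. The example uses the Emden--Fowler transformation, which turns radial solutions into travelling fronts with intermediate equilibria, of the kind studied in \cite{FM}.

Section~\ref{prel} fixes the notation and recalls three known tools. Section~\ref{res} contains the assumptions and the statements, and Section~\ref{proofs} the proofs.

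\section{Some preliminary facts}\label{prel}

Let $N\ge3$ and $2^*=2N/(N-2)$. Let $B_r$ be the ball of radius $r$ centred at $0$, and $B=B_1$. We consider
\begin{equation}\tag{$P_\lambda$}
\mathcal Lu=\lambda f(|x|,u),\qquad u\in H^1_0(\Omega),\qquad\lambda>0,
\end{equation}
in two cases: $\Omega=B$ with $\mathcal L=-\Delta$, and $\Omega=\R^N$ with $\mathcal L=-\Delta+1$. The function $f\ge0$ is continuous and subcritical, and $f(r,s)=0$ for $s\le0$. Nontrivial solutions are therefore positive and of class $C^1(\overline\Omega)$.

Let $X$ be the space of radial functions in $H^1_0(\Omega)$, with $\|u\|^2=\langle\mathcal Lu,u\rangle$. We write $u(r)$ for the value of $u$ at $|x|=r$, and recall that
\begin{equation}\label{radial}
r^{N-2}u(r)^2\le C\|u\|^2 .
\end{equation}
With $F(r,s)=\int_0^sf(r,t)\,dt$, we set
\[
I(u)=\int_\Omega F(|x|,u),\qquad J_\lambda(u)=\tfrac12\|u\|^2-\lambda I(u).
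\]
The critical points of $J_\lambda$ on $X$ are the radial solutions of $(P_\lambda)$. Under the assumption $(\mathcal H_1)$ below, bounded Palais--Smale sequences are relatively compact in $X$, because $X$ embeds compactly in $L^t(\Omega)$ for $2<t<2^*$.

\subsection{Deformation}\label{deform}
Let $c>0$ be a Mountain Pass level of a $C^1$ functional $J$ on $X$, for paths whose fixed endpoints lie in $\{J\le0\}$. Suppose that $\gamma_n$ are admissible paths with $\max J\circ\gamma_n\to c$, and that $\eps_n\downarrow0$. Then there is a Palais--Smale sequence $(u_n)$ at level $c$ such that the distance from $u_n$ to the set $\{\gamma_n(t):J(\gamma_n(t))\ge c-\eps_n\}$ tends to $0$. Otherwise the quantitative deformation lemma \cite[Lemma 2.3]{W} would push some $\gamma_n$ below the level $c$.

\subsection{Order intervals}\label{order}
Let $W\in X$ be a positive solution of $(P_\mu)$ and let $\lambda\le\mu$. Then $W$ is a supersolution of $(P_\lambda)$, while $0$ is a solution. Put $[0,W]=\{v\in X:0\le v\le W\}$. Every local minimizer $u$ of $J_\lambda$ restricted to $[0,W]$ solves $(P_\lambda)$. This is the argument of \cite[Theorem I.2.4]{Stb}, which uses only the inequality $\langle J_\lambda'(u),v-u\rangle\ge0$ for $v\in[0,W]$.

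\subsection{Radial symmetry}\label{gnn}
Suppose that $f(r,s)$ is nonincreasing in $r$, and locally Lipschitz in $s$ uniformly in $r$. Then every positive solution of $(P_\lambda)$ on $B$ is radial \cite{GNN,BeN}.

\section{The results}\label{res}

\subsection{Assumptions}
We shall use the following conditions on the continuous function $f\ge0$.

\smallskip\noindent
$\boldsymbol{(\mathcal H_1)}$ There is $p\in(1,2^*-1)$ with $f(r,s)\le C(1+s^p)$ for $s\ge0$. Moreover $f(r,s)/s\to0$ as $s\downarrow0$, uniformly in $r$, and $f(r,s)/s\to\infty$ as $s\to\infty$, uniformly for $r\in[0,1]$.

\smallskip\noindent
$\boldsymbol{(\mathcal H_2)}$ There is $\nu\ge1$ such that $s\mapsto f(r,s)/s^\nu$ is nonincreasing on $(0,\infty)$, for every $r$.

\smallskip\noindent
$\boldsymbol{(\mathcal H_3)}$ The function $r\mapsto f(r,s)$ is nonincreasing. If $\Omega=\R^N$, the limit $f_\infty(s)=\lim_{r\to\infty}f(r,s)$ is continuous.

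\subsubsection{Comments on the assumptions}
Condition $(\mathcal H_1)$ is the usual setting of the monotonicity trick. Condition $(\mathcal H_2)$ is a scale invariant, one-sided Lipschitz bound; for smooth $f$ it reads $sf_s\le\nu f$. The exponent $\nu$ is arbitrary and may be supercritical. On the ball, $(\mathcal H_2)$ is needed only for large $s$. The monotonicity in $(\mathcal H_3)$ gives the polarization inequality in the model problem of \cite{Sq}. We assume neither the Ambrosetti--Rabinowitz condition, nor any monotonicity of $f(r,s)/s$, nor any bound on $\partial_rf$.

\subsection{Statements}
The exceptional set is
\[
E=\{\lambda>0:\ (P_\lambda)\text{ has no positive radial solution}\}.
\]

\begin{theorem}\label{ball}
Let $\Omega=B$ and assume $(\mathcal H_1)$--$(\mathcal H_2)$. For $0<a<b$ there is $C$ such that, for all $\delta\in(0,1/2)$, the set $E\cap[a,b]$ can be covered by at most
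\[
C\,\delta^{-1/2}\log^2(1/\delta)
\]
intervals of length $\delta$. In particular, the closure of $E$ has Hausdorff dimension at most $1/2$.
\end{theorem}

\begin{theorem}\label{space}
Let $\Omega=\R^N$ and assume $(\mathcal H_1)$--$(\mathcal H_3)$. Then $E$ has Hausdorff dimension at most $1/2$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\Omega=B$ and $d<1/2$. For every $q<2^*-1$ close enough to $2^*-1$, there is a nonincreasing Lipschitz function $k:[0,\infty)\to[k_0,1]$, with $k_0>0$, such that for
\begin{equation}\label{example}
f(r,s)=s^q\,k\big(r^{2/(q-1)}s\big),\qquad s\ge0,
\end{equation}
problem $(P_\lambda)$ has only the trivial solution for all $\lambda$ in a Cantor set of Hausdorff dimension greater than $d$.
\end{theorem}

The function \eqref{example} satisfies $(\mathcal H_1)$--$(\mathcal H_3)$ with $p=\nu=q$. Hence, on the ball and in every dimension $N\ge3$, the supremum of $\dim_HE$ is exactly $1/2$, whether or not $(\mathcal H_3)$ is imposed. Theorem~\ref{sharp} excludes all nontrivial solutions, radial or not, at any energy level.

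\begin{remark}\rm
The proof of the upper bound uses radial symmetry in an essential way, and I do not obtain a dimension bound for nonradial equations. I also do not know whether the value $1/2$ is attained on the ball, or whether it is optimal on $\R^N$.
\end{remark}

\section{Proof of the results}\label{proofs}

Until Section~\ref{sec:sharp} we treat both domains together, under the assumptions of the corresponding theorem. Fix $0<a<b$. By $(\mathcal H_1)$ there is $e\in X$ with $J_a(e)<0$. For $\lambda\ge a$, the Mountain Pass level $c(\lambda)$ of $J_\lambda$, over paths in $X$ from $0$ to $e$, is positive and nonincreasing in $\lambda$. Put
\[
K=2c(a)+3 .
\]
The first lemma is the monotonicity trick, with its constants recorded.

\begin{lemma}\label{trick}
Let $\lambda\in E\cap[a,b]$. There are $\mu_n\in(\lambda,\lambda+1)$ with $\mu_n\to\lambda$, and positive solutions $W_n\in X$ of $(P_{\mu_n})$, such that $J_\lambda(W_n)\le K-1$ and $\|W_n\|\to\infty$.
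\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$. Since $\int_\lambda^{\lambda+\eps}|c'|\le c(a)$, there is a point $\mu\in(\lambda,\lambda+\eps)$ of differentiability with $|c'(\mu)|\le c(a)/\eps$. Take $\eps_j\downarrow0$ and paths $\gamma_j$ with $\max J_{\mu-\eps_j}\circ\gamma_j\le c(\mu-\eps_j)+\eps_j$. Then $\max J_\mu\circ\gamma_j\to c(\mu)$. At the points of $\gamma_j$ where $J_\mu\ge c(\mu)-\eps_j$ we have
\[
I=\frac{J_{\mu-\eps_j}-J_\mu}{\eps_j}\le|c'(\mu)|+2+o(1),
\]
so these points are bounded in $X$. By Section~\ref{deform} and compactness, $(P_\mu)$ has a solution $W$ with $J_\mu(W)=c(\mu)$ and $I(W)\le|c'(\mu)|+2$. Hence
\[
J_\lambda(W)=c(\mu)+(\mu-\lambda)I(W)\le2c(a)+2 .
\]
Now let $\eps=1/n\to0$. A bounded subsequence of the solutions obtained would accumulate at a solution of $(P_\lambda)$ with energy at least $c(b+1)>0$. This is excluded, because $\lambda\in E$.
\end{proof}

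At an exceptional value, the functional has no wells below a supersolution.

\begin{lemma}\label{wells}
Let $\lambda\in E$, and let $W\in X$ be a positive solution of $(P_\mu)$ with $\mu\ge\lambda$. Then $J_\lambda\ge0$ on $[0,W]$, and $0$ is joined to $W$ by a continuous path in $[0,W]$ on which $J_\lambda<J_\lambda(W)+1$.
\end{lemma}

\begin{proof}
On $[0,W]$ the functional $I$ is bounded and weakly sequentially continuous. So $J_\lambda$ has a minimizer there. It is a solution by Section~\ref{order}, hence it is $0$. This proves the first claim.

Let $\mathcal O$ be the path component of $W$ in $\{v\in[0,W]:J_\lambda(v)<J_\lambda(W)+1\}$. It is relatively open in $[0,W]$. Let $u_n\rightharpoonup u$ be a minimizing sequence for $J_\lambda$ in $\mathcal O$. On the segment from $u_n$ to $u$, the squared norm is at most $\|u_n\|^2+o(1)$, and $I=I(u_n)+o(1)$, uniformly. Thus $J_\lambda\le\inf_{\mathcal O}J_\lambda+o(1)$ on this segment. It follows that $u\in\mathcal O$ and that $u$ minimizes $J_\lambda$ on $\mathcal O$. Again $u=0$.
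\end{proof}

Next we collect some a priori estimates.

\begin{lemma}\label{apriori}
There is $A_0$ such that every positive radial solution $W$ of $(P_\mu)$, with $\mu\in[a,b+1]$, is nonincreasing in $r$ and satisfies, for $0<r\le1/2$ and $A\ge A_0$,
\begin{equation}\label{S1}
W(r)\le Ar^{2-N},\qquad -rW'(r)\le AW(r),\qquad \int_{B_r}f(|x|,W)\le Ar^{N-2}W(r).
\end{equation}
\end{lemma}

\begin{proof}
On the ball $W$ is superharmonic, hence nonincreasing. On $\R^N$, suppose that $W'>0$ somewhere. As $W\to0$ at infinity, there are $0\le r_1<r_2$ with $W'(r_1)=0$, $W(r_2)=W(r_1)$, and $W>W(r_1)$ in between. Multiplying the equation by $W'$ gives
\[
\tfrac12W'(r_2)^2+(N-1)\int_{r_1}^{r_2}\frac{W'^2}{r}\,dr+\mu\int_{r_1}^{r_2}f(r,W)W'\,dr=0 .
\]
Almost every value of $W$ on $(r_1,r_2)$ is crossed alternately upwards and downwards, starting upwards. So the last integral is nonnegative by $(\mathcal H_3)$, which is a contradiction.

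Let $\phi_1>0$ be the first Dirichlet eigenfunction of $B$, with eigenvalue $\lambda_1$. By superlinearity,
\[
(\lambda_1+1)\int_BW\phi_1\ge\mu\int_Bf(|x|,W)\phi_1\ge(\lambda_1+2)\int_BW\phi_1-C .
\]
Therefore $W(1/2)\le C$.

Let $G=r^{2-N}-1$ on the ball. On $\R^N$, let $G$ be the decaying fundamental solution of $\mathcal L$. In both cases $G$ is comparable to $r^{2-N}$, and $-rG'\le CG$, for $r\le1/2$. The Wronskian $r^{N-1}(W'G-WG')$ is nonincreasing and vanishes at $r=1$, respectively at infinity. Hence it is nonnegative, that is, $W/G$ is nondecreasing. This gives the first two estimates, and also $\int_{B_r}W\le Cr^NW(r)$. The third estimate follows by integrating the equation over $B_r$.
\end{proof}

For $A\ge A_0$, let $\mathcal S_A$ be the set of solutions as in Lemma~\ref{apriori} which also satisfy
\begin{equation}\label{S2}
\int_{\Omega\setminus B_{1/2}}F(|x|,W)\le A .
\end{equation}
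Let $E_A$ be the set of $\lambda\in E\cap[a,b]$ for which the sequence of Lemma~\ref{trick} can be taken in $\mathcal S_A$. Both upper bounds will follow from the next statement.

\begin{proposition}\label{count}
There is $C$ such that, for small $\delta>0$, any subset of $E_A$ whose points are at mutual distance at least $\delta$ has at most $C\delta^{-1/2}\log^2(1/\delta)$ elements.
\end{proposition}

\subsection{Proof of Proposition~\ref{count}}
Here the positive constants $c,C$ depend only on $N,f,a,b,A$, and $\delta$ is small in terms of the same data. Set
\[
\sigma=2^*-p-1>0,\qquad H=\delta^{-(2^*+1)/\sigma},\qquad L=\delta^{-2}H^{p+1}.
\]
Let $\rho\le1/4$ be the largest power of $1/2$ such that $L^{(p+1)/2}\rho^{N\sigma/2^*}\le1$. Then $\log(1/\rho)\le C\log(1/\delta)$. We write $u_H=\max\{u,H\}$.

\begin{lemma}\label{key}
There is $L_*=L_*(\delta)\ge L$ with the following property. Let $\lambda,\lambda'\in E\cap[a,b]$ with $\lambda'\ge\lambda+\delta$. Let $U,W\in\mathcal S_A$ be solutions whose parameters are at least $\lambda$ and at least $\lambda'$, respectively. If $J_\lambda(U)\le K-1$ and $\|U\|^2>L_*$, then
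\begin{gather}
U_H\ge W_H\quad\text{on }[\rho,1/2],\label{ordered}\\
\int_\rho^{1/2}\log\frac{U_H}{W_H}\,\frac{dr}r\ge c\sqrt\delta .\label{apart}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu\ge\lambda'$ be the parameter of $W$. Lemma~\ref{wells} gives a path $(V_\tau)$ in $[0,U]$, from $0$ to $U$, on which $J_\lambda\le K$.

\smallskip\noindent\emph{Step 1: two energy relations.}
Let $V$ be a point of the path. Let $\varphi$ be either $(V-W)^+$, or the restriction of this function to a ball $B_{r_0}$ with $V(r_0)\le W(r_0)$, extended by zero. Testing the equation of $W$ with $\varphi$, we find
\begin{equation}\label{id}
J_\lambda(V)-J_\lambda(V-\varphi)=\tfrac12\|\varphi\|^2+\int_\Omega R,\qquad
R=\int_0^{\varphi}\big[\mu f(r,W)-\lambda f(r,W+s)\big]ds .
\end{equation}
The negative part of $R$ satisfies
\begin{equation}\label{crude}
R^-\le bF(r,V)\le bF(r,U),\qquad R^-\le C(1+V^{p+1}).
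\end{equation}
If $\varphi=(V-W)^+$, then $Y=V-\varphi$ belongs to $[0,W]$. So $J_{\lambda'}(Y)\ge0$ by Lemma~\ref{wells}, and
\[
J_\lambda(Y)=\frac\lambda{\lambda'}J_{\lambda'}(Y)+\frac12\Big(1-\frac\lambda{\lambda'}\Big)\|Y\|^2\ge\frac\delta{2b}\|Y\|^2 .
\]
Since $\|V\|^2\le2\|Y\|^2+2\|\varphi\|^2$, we deduce from \eqref{id} that
\begin{equation}\label{main}
c\,\delta\|V\|^2+\tfrac14\|\varphi\|^2\le K+\int_\Omega R^-,\qquad\text{for }\varphi=(V-W)^+ .
\end{equation}

\smallskip\noindent\emph{Step 2: proof of \eqref{ordered}.}
Suppose that \eqref{ordered} fails at $r_0\in[\rho,1/2]$. Then $U(r_0)<W(r_0)$, and $W\ge H$ on $B_{r_0}$. We show that this bounds $\|U\|$ in terms of $\delta$.

Let $\varphi_\tau$ be the restriction of $(V_\tau-W)^+$ to $B_{r_0}$. It belongs to $X$ and depends continuously on $\tau$. Define $\eta$ by $(1+\eta)^\nu=1+\delta/b$, so that $c\delta\le\eta\le1$ and $\lambda(1+\eta)^\nu\le\mu$. Where $\varphi_\tau\le\eta W$, assumption $(\mathcal H_2)$ gives $R\ge0$. Where $\varphi_\tau>\eta W$, we have $H\le V_\tau\le2\varphi_\tau/\eta$, and so
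\[
R^-\le CV_\tau^{p+1}\le CH^{-\sigma}V_\tau^{2^*}\le CH^{-\sigma}\delta^{-2^*}\varphi_\tau^{2^*}=C\delta\,\varphi_\tau^{2^*}.
\]
By the Sobolev inequality,
\begin{equation}\label{inner}
\int_{B_{r_0}}R^-\le C\delta\|\varphi_\tau\|^{2^*}.
\end{equation}
Now $V_\tau-\varphi_\tau\in[0,U]$, so $J_\lambda(V_\tau-\varphi_\tau)\ge0$ by Lemma~\ref{wells}. Hence \eqref{id} yields
\[
\tfrac12\|\varphi_\tau\|^2-C\delta\|\varphi_\tau\|^{2^*}\le K .
\]
For small $\delta$ this rules out $\|\varphi_\tau\|^2=4K$. As $\varphi_\tau=0$ at the start of the path, $\|\varphi_\tau\|^2<4K$ along all of it. In particular, the integral in \eqref{inner} is at most $1$ for $V=U$.

Outside $B_{r_0}$, \eqref{crude}, \eqref{S1} and \eqref{S2} give $\int R^-\le C\rho^{-(N-2)(p+1)}$. Thus \eqref{main} with $V=U$ implies
\[
\|U\|^2\le C\delta^{-1}\rho^{-(N-2)(p+1)}.
\]
We take $L_*$ larger than this number and than $L$. Then \eqref{ordered} holds.

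\smallskip\noindent\emph{Step 3: proof of \eqref{apart}.}
Put $\ell=\log(U_H/W_H)\ge0$ on $[\rho,1/2]$, and let $\omega$ be the integral in \eqref{apart}. By \eqref{S1}, $\ell$ is $A$-Lipschitz in the variable $t=\log r$. So there is $\omega_0=\omega_0(A)>0$ such that $\omega\le\omega_0$ implies $\ell\le\log(3/2)$. We may assume that $\omega\le\omega_0$, since otherwise there is nothing to prove.

Choose $V$ on the path with $\|V\|^2=L$, and let $\varphi=(V-W)^+$. We estimate $\int R^-$. The region $\Omega\setminus B_{1/2}$ contributes at most $bA$. The ball $B_\rho$ contributes at most $C$, by \eqref{crude}, the H\"older and Sobolev inequalities, and the choice of $\rho$.

Divide the remaining region into dyadic annuli $D=\{r_D/2\le r\le r_D\}$. By \eqref{S1}, each of $U$ and $W$ varies by a bounded factor on each $D$. Therefore the annuli on which $U\le2H$ somewhere contribute at most $CH^{p+1}$ in total. The annuli on which $\varphi\equiv0$ contribute nothing.

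Let $D$ be any other annulus. There $U>2H$ and $\ell\le\log(3/2)$, so that $W>H$ and
\begin{equation}\label{phi}
\varphi\le U-W=(e^\ell-1)W\le2\ell W\le W .
\end{equation}
By $(\mathcal H_2)$ and $\mu\ge\lambda$,
\[
R^-\le\lambda f(r,W)\int_0^\varphi\Big[\Big(1+\frac sW\Big)^\nu-1\Big]ds\le Cf(r,W)\frac{\varphi^2}W .
\]
Since $W\ge W(r_D)$ on $D$, the last estimate in \eqref{S1} gives
\[
\int_DR^-\le Cr_D^{N-2}\max_D\varphi^2 .
\]
In the variable $t$, the annulus is an interval of length $\log2$. On it, for every $\theta>0$,
\[
\max\varphi^2\le\theta\int\varphi_t^2\,dt+C_\theta\Big(\int\varphi\,dt\Big)^2 .
\]
Also $r_D^{N-2}\int\varphi_t^2\,dt\le C\int_D|\nabla\varphi|^2$. Furthermore $W<V$ at some point of $D$, so \eqref{radial} gives $r_D^{N-2}\max_DW^2\le CL$. Choosing $\theta$ small and using \eqref{phi}, we get
\[
\int_DR^-\le\frac14\int_D|\nabla\varphi|^2+CL\Big(\int_{r_D/2}^{r_D}\ell\,\frac{dr}r\Big)^2 .
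\]
We add these inequalities over $D$ and insert the result in \eqref{main}:
\[
c\,\delta L\le CH^{p+1}+CL\omega^2=CL(\delta^2+\omega^2).
\]
For small $\delta$ this gives $\omega^2\ge c\delta$.
\end{proof}

Let now $\lambda^{(1)}<\dots<\lambda^{(n)}$ be points of $E_A$ with gaps at least $\delta$. For each $i$, choose a solution $U^i\in\mathcal S_A$ with parameter at least $\lambda^{(i)}$, such that $J_{\lambda^{(i)}}(U^i)\le K-1$ and $\|U^i\|^2>L_*$. Apply Lemma~\ref{key} to each pair $(U^i,U^{i+1})$ and sum. By \eqref{S1},
\[
(n-1)\,c\sqrt\delta\le\int_\rho^{1/2}\log\frac{U^1_H}{U^n_H}\,\frac{dr}r
\le\int_\rho^{1/2}\log^+(Ar^{2-N})\,\frac{dr}r\le C\log^2(1/\delta).
\]
This proves the proposition.\qed

\subsection{Proof of Theorem~\ref{ball}}
On the ball, \eqref{S2} follows from the bound on $W(1/2)$. So $E\cap[a,b]=E_A$ for some $A$. Applying Proposition~\ref{count} to a maximal $\delta/2$-separated subset gives the covering. Taken closed, the covering intervals also cover the closure of $E\cap[a,b]$. The dimension bound follows.\qed

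\subsection{Proof of Theorem~\ref{space}}
Let $F_\infty(s)=\int_0^sf_\infty$, and let $\mathcal M$ be the set of $\lambda\in[a,b]$ for which there is $h>0$ with
\begin{equation}\label{maxwell}
\lambda f_\infty(h)=h,\qquad\lambda F_\infty(h)=h^2/2 .
\end{equation}

We first show that $\dim_H\mathcal M\le1/2$. Let $(\lambda,h)$ and $(\lambda',h')$ satisfy \eqref{maxwell}, with $h,h'\in[1/n,n]$. Since $f_\infty$ inherits $(\mathcal H_2)$,
\[
\frac{\lambda-\lambda'}{2\lambda'}\,h'^2=\int_h^{h'}(\lambda f_\infty(s)-s)\,ds
\le\int_h^{h'}\big(h(s/h)^\nu-s\big)\,ds\le C_n(h-h')^2 .
\]
By symmetry, $|\lambda-\lambda'|\le C_n(h-h')^2$. So $\mathcal M$ is a countable union of sets of dimension at most $1/2$.

In view of Proposition~\ref{count}, it remains to prove that every $\lambda\in(E\cap[a,b])\setminus\mathcal M$ belongs to $E_A$ for some integer $A$. Let $W_n$ and $\mu_n$ be given by Lemma~\ref{trick}. Fix $s_1>0$ such that $(b+1)f(r,s)\le s/2$ for $0\le s\le s_1$ and all $r$.

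Suppose that, along a subsequence, $W_n(r_n)=s_1$ with $r_n\to\infty$. The functions $W_n$ are uniformly bounded for $r\ge1/2$, and $f(r,\cdot)\to f_\infty$ locally uniformly by Dini's theorem. So a subsequence of $W_n(r_n+\cdot)$ converges in $C^1_{\rm loc}$ to a bounded nonincreasing solution of
\[
-w''+w=\lambda f_\infty(w)\quad\text{on }\R,\qquad w(0)=s_1 .
\]
The limits of $w$ at $\pm\infty$ are equilibria. Thus $w(+\infty)=0$, and $h=w(-\infty)\ge s_1$ satisfies the first equation in \eqref{maxwell}. The second follows from the conservation of $w'^2/2-w^2/2+\lambda F_\infty(w)$. This contradicts $\lambda\notin\mathcal M$.

Hence there is $r_*$ such that $W_n\le s_1$ for $r\ge r_*$ and all $n$. In that region $-\Delta W_n+W_n/2\le0$, so $W_n$ decays exponentially, uniformly in $n$. Therefore \eqref{S2} holds with some $A$ independent of $n$.\qed

\subsection{Proof of Theorem~\ref{sharp}}\label{sec:sharp}
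For $N/(N-2)<q<2^*-1$ put
\[
\gamma=\frac2{q-1},\qquad\alpha=2\gamma+2-N\in(0,\gamma),\qquad\beta=\gamma(N-2-\gamma)>0,\qquad\beta_1=\frac{(q-1)\beta}2 .
\]
As $q\uparrow2^*-1$, we have $\alpha\to0$ and $\beta_1\to(N-2)/2$. We only consider $q$ with $\beta_1\ge1/4$.

Let $g(w)=w^qk(w)$. The substitution $u=r^{-\gamma}w(t)$, $t=\log r$, turns the radial equation with nonlinearity \eqref{example} into
\begin{equation}\label{ode}
\ddot w=\alpha\dot w+\beta w-\lambda g(w).
\end{equation}
While $\dot w>0$, the quantity $P=\dot w^2/2$, regarded as a function of $w$, solves
\begin{equation}\label{Peq}
P'=\alpha\sqrt{2P}+\beta w-\lambda g(w).
\end{equation}
We shall take $k=1$ on $[0,1]$. Then, for a given $\lambda$, all the positive radial solutions which are regular at the origin give the same trajectory of \eqref{ode}, up to translation in $t$. It leaves $w=0$ at $t=-\infty$ with $\dot w/w\to\gamma$. We denote the corresponding solution of \eqref{Peq} by $P_\lambda$. Our aim is to choose $k$ so that, for a Cantor set of values of $\lambda$, this trajectory increases to an equilibrium and never returns to zero.

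We record a comparison formula. Let $\lambda_2\le\lambda_1$, and suppose that $P_{\lambda_1}$ and $P_{\lambda_2}$ are positive on $(0,m)$, with $P_{\lambda_2}(m)>0$. Their difference $\Delta=P_{\lambda_2}-P_{\lambda_1}$ satisfies
\[
\Delta'=h\Delta+(\lambda_1-\lambda_2)g,\qquad h=\frac{2\alpha}{\sqrt{2P_{\lambda_1}}+\sqrt{2P_{\lambda_2}}} .
\]
Near $0$ we have $\Delta=O(w^2)$ and $wh\to\alpha/\gamma<1$. Hence
\begin{equation}\label{comp}
P_{\lambda_2}(m)-P_{\lambda_1}(m)=(\lambda_1-\lambda_2)\int_0^mg(w)\exp\Big(\int_w^mh\Big)dw .
\end{equation}

\smallskip\noindent\emph{Step 1: the interval $[0,1]$.}
For the pure power $g=w^q$, the regular radial solution has a zero, because $q$ is subcritical. So $w$ has a first critical point. By scaling, the value of $w$ there is proportional to $\lambda^{-1/(q-1)}$. Let $\lambda_0$ be the parameter for which it equals $1$. The energy $P-\beta w^2/2+\lambda w^{q+1}/(q+1)$ increases from $0$ along the trajectory, whence $\lambda_0>\beta$.

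Put $\Phi(\lambda)=P_\lambda(1)$ for $0<\lambda\le\lambda_0$. This function is continuous, $\Phi(\lambda_0)=0$, and by \eqref{comp}
\begin{equation}\label{slope}
\Phi(\lambda_2)-\Phi(\lambda_1)\ge\frac{\lambda_1-\lambda_2}{q+1}\qquad(\lambda_2<\lambda_1\le\lambda_0).
\end{equation}

\smallskip\noindent\emph{Step 2: a Cantor set of equilibria.}
Fix $\theta\in(0,1/2)$. For small $\eta>0$, let $\mathcal C$ be the self-similar Cantor set with two pieces of ratio $\theta$ and convex hull $[1+\eta,1+2\eta]$. Its dimension is $\log2/\log(1/\theta)$. On $T=[1,1+2\eta]$ define
\[
z(w)=\begin{cases}(\lambda_0-\beta)(1+\eta-w)/\eta,&1\le w\le1+\eta,\\
\beta_1\operatorname{dist}(w,\mathcal C),&1+\eta\le w\le1+2\eta .\end{cases}
\]
For small $\eta$ we have $z\ge\beta_1\operatorname{dist}(\cdot,\mathcal C)$ on $T$. Every subinterval of $T$ contains an interval of comparable length which misses $\mathcal C$. So there is $c_\theta>0$, depending only on $\theta$, such that
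\begin{equation}\label{porous}
\int_w^mz\ge c_\theta^2(m-w)^2\qquad(1\le w\le m\le1+2\eta).
\end{equation}
The parameters are chosen in the following order. First we fix $\theta$, and then $q$, so that
\begin{equation}\label{choice}
\alpha\le\frac{c_\theta}8,\qquad\frac{\log2/\log(1/\theta)}{2+2\alpha/c_\theta}>d .
\end{equation}
This is possible for $\theta$ close to $1/2$ and all $q$ close to $2^*-1$. Finally we take $\eta$ small. In Steps 3--5 the constants do not depend on $\eta$.

\smallskip\noindent\emph{Step 3: a fixed point.}
For a continuous function $\kappa:T\to[\lambda_0/2,\lambda_0]$, put
\begin{equation}\label{g}
g(w)=\frac{\beta w+z(w)}{\kappa(w)},\qquad w\in T .
\end{equation}
For $m\in T$ and $\lambda\in[\lambda_0/2,\lambda_0]$, let $Q(\cdot\,;m,\lambda)$ solve the backward problem
\[
Q'=\alpha\sqrt{2Q^+}+\beta w-\lambda g(w)\quad\text{on }[1,m],\qquad Q(m)=0 .
\]
The right-hand side is nondecreasing in $Q$. Therefore, as $w$ decreases, two solutions of this equation keep their order and their distance does not increase. In particular $Q$ is unique. It is nondecreasing in $\lambda$, it depends continuously on $(\lambda,\kappa)$, and $|Q(w;m,\lambda)|\le C(m-w)$. It also follows that
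\[
\Psi(m,\lambda)=Q(1;m,\lambda)-\Phi(\lambda)
\]
is Lipschitz in $m$, uniformly in $\lambda$ and $\kappa$. By \eqref{slope}, $\Psi$ increases in $\lambda$ with slope at least $1/(q+1)$.

We have $\Psi(m,\lambda_0)\ge0$, because $\lambda_0g(w)\ge\beta w$. We have $\Psi(m,\lambda_0/2)<0$ for small $\eta$. So $\Psi(m,\cdot)$ has a unique zero $\hat\kappa(m)\in[\lambda_0/2,\lambda_0]$. The map $\kappa\mapsto\hat\kappa$ is continuous in the uniform norm, and its values are uniformly Lipschitz. By Schauder's theorem it has a fixed point, which we call $\kappa$ from now on. Thus
\begin{equation}\label{match}
Q(1;m,\kappa(m))=\Phi(\kappa(m))\qquad(m\in T).
\end{equation}
In particular $\kappa(1)=\lambda_0$ and $g(1)=1$.

Let $m>1$ and $\lambda=\kappa(m)$. By \eqref{g}, $Q(m-\eps;m,\lambda)=z(m)\eps+o(\eps)$ as $\eps\downarrow0$. The difference $Q(1;m,\lambda)-Q(1;m-\eps,\lambda)$ lies between $0$ and this number. Hence $-z(m)\eps-o(\eps)\le\Psi(m-\eps,\lambda)\le o(\eps)$. The lower bound on the slope of $\Psi$ now gives
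\begin{equation}\label{kappa}
0\le-\kappa'\le(q+1)z\qquad\text{a.e. on }T .
\end{equation}

\smallskip\noindent\emph{Step 4: the function $k$.}
Set $k=1$ on $[0,1]$, $k=g/w^q$ on $T$, and $k=k(1+2\eta)$ on $[1+2\eta,\infty)$. Then $k$ is positive and Lipschitz. Almost everywhere on $T$,
\[
(\log k)'=\frac{\beta+z'}{\beta w+z}-\frac qw-\frac{\kappa'}\kappa .
\]
On $[1,1+\eta]$ this is at most $-c/\eta+C$. On $[1+\eta,1+2\eta]$ it is at most $-(q-1)/(2w)+C\eta$, by \eqref{kappa} and $|z'|\le\beta_1$. So $k$ is nonincreasing if $\eta$ is small.

\smallskip\noindent\emph{Step 5: nonexistence.}
Let $m\in\mathcal C$ and $\lambda=\kappa(m)$. Write $Q=Q(\cdot\,;m,\lambda)$ and $Z(w)=\int_w^mz$. By \eqref{g} and \eqref{kappa}, for $1\le w\le m$,
\[
z(w)-CZ(w)\le\lambda g(w)-\beta w=z(w)-(\kappa(w)-\kappa(m))g(w)\le z(w).
\]
The upper bound gives $Q\le Z$. As $Z$ is nonincreasing, the lower bound then gives
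\[
Q(w)\ge Z(w)-C(m-w)Z(w)-\alpha(m-w)\sqrt{2Z(w)}\ge\tfrac12Z(w),
\]
where we used \eqref{porous}, \eqref{choice} and the smallness of $\eta$. Therefore $Q>0$ on $[1,m)$. By \eqref{match}, it follows that $\lambda<\lambda_0$, that $P_\lambda=Q$ on $[1,m)$, and that
\begin{equation}\label{speed}
\sqrt{2P_\lambda(w)}\ge c_\theta(m-w)\qquad(1\le w\le m).
\end{equation}
So the regular trajectory has $\dot w>0$ as long as $w<m$, and its speed tends to zero as $w\uparrow m$. Since $z(m)=0$, the point $(w,\dot w)=(m,0)$ is an equilibrium of \eqref{ode}. As $g$ is locally Lipschitz, this point is not reached in finite time. Thus $w(t)>0$ for all $t$, and no positive radial solution vanishes at $r=1$. By Section~\ref{gnn}, $(P_\lambda)$ has no nontrivial solution.

\smallskip\noindent\emph{Step 6: the dimension.}
Let $m_1<m_2$ belong to $\mathcal C$ and put $\lambda_i=\kappa(m_i)$. Then $\lambda_2\le\lambda_1\le\lambda_*$, where $\lambda_*=\kappa(1+\eta)<\lambda_0$. We apply \eqref{comp} with $m=m_1$. Its left-hand side equals $P_{\lambda_2}(m_1)$, which is at least $c_\theta^2(m_2-m_1)^2/2$ by \eqref{speed}.

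On $[1,m_1]$, \eqref{speed} gives $h(w)\le2\alpha/(c_\theta(m_2-w))$. On $(0,1]$, \eqref{comp} gives $P_{\lambda_2}\ge P_{\lambda_*}$, so that $h\le2\alpha/\sqrt{2P_{\lambda_*}}$. Since $2\alpha/\gamma<q+1$, the integral $\int_0^1w^q\exp(\int_w^1h)\,dw$ is bounded independently of $m_1$ and $m_2$. Altogether, the integral in \eqref{comp} is at most $C(m_2-m_1)^{-2\alpha/c_\theta}$, and we obtain
\[
\kappa(m_1)-\kappa(m_2)\ge c\,(m_2-m_1)^{2+2\alpha/c_\theta}.
\]
Thus $\kappa$ maps $\mathcal C$ homeomorphically onto a Cantor set, and its inverse is H\"older continuous with exponent $1/(2+2\alpha/c_\theta)$. By \eqref{choice}, $\dim_H\kappa(\mathcal C)>d$.\qed

\end{document}
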